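\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{On Energy Conservation for the Hydrostatic Euler Equations: A Proof without Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutros, Markfelder and Titi proved that a weak solution of the hydrostatic Euler equations conserves the horizontal kinetic energy if its horizontal velocity lies in $L^4((0,T);B^\alpha_{4,\infty}(\T^3))$ with $\alpha>\frac12$. The vertical velocity need only be square integrable. Their proof goes through an equation of local energy balance with a defect term, and the standard shorter alternative uses the Constantin--E--Titi commutator identity.

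We give a proof of the same theorem which needs neither. By incompressibility, the energy flux at scale $\epsilon$ is the integral of a single product of three factors: the velocity, a mollification error, and the gradient of a mollification. H\"older's inequality bounds it by a multiple of $\epsilon^{2\alpha-1}$. The same cancellation also gives conservation of energy in local form.
\end{abstract}

\noindent\textbf{Keywords:} energy conservation, Onsager's conjecture, hydrostatic Euler equations, inviscid primitive equations, energy flux

\vspace{0.1cm}
\noindent\textbf{Mathematics Subject Classification:} 35Q35 (primary), 35D30, 76B99 (secondary)

\section{Introduction}

We consider the hydrostatic Euler equations with rotation, or inviscid primitive equations, on the torus $\T^3=\R^3/\mathbb{Z}^3$ and a time interval $(0,T)$:
\begin{align}
&\partial_t V+\partial_j(\bu_j V)+\Omega V^\perp+\nabla_H p=0, \label{momentum}\\
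&\partial_z p=0, \label{hydrostatic}\\
&\nabla\cdot\bu=0. \label{divfree}
\end{align}
The unknowns are the velocity $\bu=(u,v,w)$ and the pressure $p$, and the constant $\Omega\in\R$ measures the rotation. We write $V=(u,v)$ for the horizontal velocity, $V^\perp=(-v,u)$ and $\nabla_H=(\partial_x,\partial_y)$. A repeated index $j$ is summed over all three spatial directions.

Smooth solutions conserve the horizontal kinetic energy $\int_{\T^3}|V|^2\,dx$. For weak solutions one would like a criterion for conservation which asks as little as possible of $w$, because $w$ has no evolution equation and is recovered from \eqref{divfree} with the loss of a horizontal derivative.

For the incompressible Euler equations, Onsager \cite{onsager} predicted that the threshold for energy conservation is one third of a derivative. After work of Eyink \cite{eyink}, conservation above the threshold was proved by Constantin, E and Titi \cite{cet}, and in local form by Duchon and Robert \cite{duchon}. Isett \cite{isett} showed that it can fail below the threshold. For the inviscid primitive equations, weak solutions which do not conserve energy were constructed by Chiodaroli and Mich\'alek \cite{chiodaroli}.

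The purpose of this paper is to give a simpler proof of the following result, which is the main theorem of \cite{bmt}. Weak solutions and Besov spaces are recalled in section \ref{balancesection}.

\begin{theorem*}[Boutros, Markfelder and Titi]
Let $(\bu,p)$ be a weak solution of \eqref{momentum}--\eqref{divfree}, so that in particular $w\in L^2((0,T);L^2(\T^3))$. If $V\in L^4((0,T);B^\alpha_{4,\infty}(\T^3))$ for some $\alpha>\frac12$, then
\begin{equation}\label{conservation}
\norm{V(t_1)}_{L^2}^2=\norm{V(t_2)}_{L^2}^2\qquad\text{for almost every } t_1,t_2\in(0,T).
\end{equation}
\end{theorem*}

Two methods have been used for results of this kind. To describe them, let $f^\epsilon=\varphi_\epsilon*f$ be a mollification in space and let $\delta_\xi f=f(\cdot+\xi)-f$.
\begin{enumerate}
\item The proof in \cite{bmt} follows \cite{duchon}. It enlarges the class of test functions, estimates the pressure, and derives an equation of local energy balance containing the defect term
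\begin{equation}\label{defect}
D(\bu)=\lim_{\epsilon\to0}\int_{\R^3}\nabla\varphi_\epsilon(\xi)\cdot\delta_\xi\bu\,|\delta_\xi V|^2\,d\xi.
\end{equation}
It then shows that $D(\bu)=0$ and integrates the balance.
\item The shorter method of \cite{cet} starts from the energy of $V^\epsilon$ and estimates the two terms on the right of the commutator identity
\begin{equation}\label{commutator}
(\bu_jV)^\epsilon-\bu_j^\epsilon V^\epsilon=\int_{\R^3}\varphi_\epsilon(\xi)\,\delta_{-\xi}\bu_j\,\delta_{-\xi}V\,d\xi-(\bu_j-\bu_j^\epsilon)(V-V^\epsilon).
\end{equation}
This also proves the theorem. The method is carried out for the primitive equations, under anisotropic hypotheses, in \cite[Appendix C]{bmt} and in \cite{necasova}. For transport equations see \cite{akramov} and \cite[Section 2.2]{wiedemann}.
\end{enumerate}

In both methods the algebra serves to produce an increment of the transporting velocity $\bu$, in addition to two increments of $V$. This third increment is what gives the exponent $\frac13$ for the Euler equations. In the theorem above it is not needed: the proof of \cite[Proposition 3.1]{bmt} discards it through the bound $\norm{\delta_\xi\bu}_{L^2}\le2\norm{\bu}_{L^2}$. We therefore leave the transporting velocity as it is. With $W=(V^\epsilon)^\epsilon$, the whole argument is
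\begin{equation}\label{wholeproof}
\frac12\frac{d}{dt}\norm{V^\epsilon}_{L^2}^2=\int_{\T^3}V\cdot(\bu\cdot\nabla)W\,dx=\int_{\T^3}(V-W)\cdot(\bu\cdot\nabla)W\,dx=O(\epsilon^{\alpha}\cdot\epsilon^{\alpha-1}),
\end{equation}
where the last bound holds in $L^1(0,T)$.

The ingredients of \eqref{wholeproof} are not new. The mollified energy and the two estimates on mollifiers are those of \cite{cet}, and twice mollified test functions appear for example in \cite{robinson} and \cite[Appendix C]{bmt}. The second equality is the classical skew-symmetry of $\bu\cdot\nabla$. The closest use of it that we know is by Cheskidov, Friedlander and Shvydkoy \cite[Section 3]{cfs}, who apply the same cancellation to a spectral truncation in proving an energy equality for the Navier--Stokes equations. The contribution here is the observation that this cancellation alone gives the hydrostatic theorem in full.

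The paper is organised as follows. In section \ref{balancesection} we justify the two identities in \eqref{wholeproof}. In section \ref{conservationsection} we prove the bound, which completes the proof of the theorem. Section \ref{localsection} is not needed for the theorem. It recovers the local statements which accompany it in \cite{bmt}. We conclude in section \ref{conclusion}.

\section{The equation of mollified energy balance}\label{balancesection}

We begin with the notion of solution. Throughout, $Q=\T^3\times(0,T)$.

\begin{definition}\label{weakdef}
A weak solution of the hydrostatic Euler equations is a pair $(\bu,p)$ with
\[
\bu\in L^2(Q),\qquad V\in L^\infty((0,T);L^2(\T^3)),\qquad p\in L^\infty((0,T);L^1(\T^3)),
\]
which satisfies \eqref{momentum}--\eqref{divfree} in the sense of distributions on $Q$.
\end{definition}

\begin{remark}
The type I weak solutions of \cite[Definition 2.1]{bmt} are those which also satisfy boundary and symmetry conditions in $z$. We will not use these conditions.
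\end{remark}

Fix an even, nonnegative $\varphi\in C_c^\infty(\R^3)$ with support in the unit ball and integral one. Set $\varphi_\epsilon(\xi)=\epsilon^{-3}\varphi(\xi/\epsilon)$ and $f^\epsilon=\varphi_\epsilon*f$. Mollification commutes with derivatives, and since $\varphi$ is even,
\begin{equation}\label{symmetric}
\int_{\T^3}f^\epsilon g\,dx=\int_{\T^3}f g^\epsilon\,dx.
\end{equation}
We always write $W=(V^\epsilon)^\epsilon$, leaving the dependence on $\epsilon$ implicit.

\begin{proposition}[Mollified energy balance]\label{balance}
Let $(\bu,p)$ be a weak solution and let $\epsilon>0$. Then $t\mapsto\norm{V^\epsilon(t)}_{L^2}^2$ agrees almost everywhere with an absolutely continuous function, and for almost every $t$
\begin{equation}\label{flux}
\frac12\frac{d}{dt}\norm{V^\epsilon}_{L^2}^2=\int_{\T^3}(V-W)\cdot(\bu\cdot\nabla)W\,dx.
\end{equation}
\end{proposition}

\begin{proof}
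Mollifying \eqref{momentum} gives, in the sense of distributions,
\begin{equation}\label{mollified}
\partial_tV^\epsilon=-\partial_j(\bu_jV)^\epsilon-\Omega(V^\epsilon)^\perp-\nabla_Hp^\epsilon.
\end{equation}
As $\bu_jV$, $V$ and $p$ belong to $L^1(Q)$, the right-hand side belongs to $L^1((0,T);L^2(\T^3))$. Hence $V^\epsilon\in W^{1,1}((0,T);L^2(\T^3))$, and $\norm{V^\epsilon}_{L^2}^2$ has an absolutely continuous representative with derivative $2\int_{\T^3}V^\epsilon\cdot\partial_tV^\epsilon\,dx$.

Take the inner product of \eqref{mollified} with $V^\epsilon$. The Coriolis term vanishes pointwise. The pressure term vanishes because $\partial_zp^\epsilon=0$ and $\nabla\cdot\bu^\epsilon=0$:
\[
\int_{\T^3}V^\epsilon\cdot\nabla_Hp^\epsilon\,dx=\int_{\T^3}\bu^\epsilon\cdot\nabla p^\epsilon\,dx=0.
\]
Integrating the remaining term by parts and using \eqref{symmetric}, we obtain
\[
\frac12\frac{d}{dt}\norm{V^\epsilon}_{L^2}^2=\int_{\T^3}(\bu_jV)^\epsilon\cdot\partial_jV^\epsilon\,dx=\int_{\T^3}V\cdot(\bu\cdot\nabla)W\,dx.
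\]
For almost every $t$, the field $\bu(t)$ is weakly divergence-free and $W(t)$ is smooth, so
\[
\int_{\T^3}W\cdot(\bu\cdot\nabla)W\,dx=\frac12\int_{\T^3}\bu\cdot\nabla|W|^2\,dx=0.
\]
Subtracting this from the previous equation gives \eqref{flux}.
\end{proof}

To estimate the right-hand side of \eqref{flux} we use the description of Besov spaces by increments.

\begin{definition}
For $0<\alpha<1$, the space $B^\alpha_{4,\infty}(\T^3)$ consists of those $f\in L^4(\T^3)$ for which
\[
[f]_\alpha:=\sup_{\xi\in\R^3\setminus\{0\}}\frac{\norm{\delta_\xi f}_{L^4}}{|\xi|^\alpha}<\infty.
\]
Its norm is $\norm{f}_{L^4}+[f]_\alpha$.
\end{definition}

For $\alpha\ge1$ the space is defined by higher differences, and it embeds continuously in $B^\beta_{4,\infty}(\T^3)$ for every $0<\beta<1$ (see for instance \cite{leoni}). We may therefore assume from now on that $\frac12<\alpha<1$.

\section{Proof of conservation of energy}\label{conservationsection}

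We need the two standard estimates on mollifiers, and include their proof.

\begin{lemma}\label{mollifierlemma}
Let $\rho\in C_c^\infty(\R^3)$ have integral one, and let $\rho_\epsilon(\xi)=\epsilon^{-3}\rho(\xi/\epsilon)$. There is a constant $C=C(\rho,\alpha)$ such that for all $f\in B^\alpha_{4,\infty}(\T^3)$ and $\epsilon>0$
\[
\norm{f-\rho_\epsilon*f}_{L^4}\le C\epsilon^\alpha[f]_\alpha,\qquad
\norm{\nabla(\rho_\epsilon*f)}_{L^4}\le C\epsilon^{\alpha-1}[f]_\alpha.
\]
\end{lemma}

\begin{proof}
Since $\int\rho=1$ and $\int\partial_j\rho=0$, we have
\[
\rho_\epsilon*f-f=\int_{\R^3}\rho(\xi)\,\delta_{-\epsilon\xi}f\,d\xi,\qquad
\partial_j(\rho_\epsilon*f)=\frac1\epsilon\int_{\R^3}\partial_j\rho(\xi)\,\delta_{-\epsilon\xi}f\,d\xi.
\]
Now apply Minkowski's inequality and $\norm{\delta_{-\epsilon\xi}f}_{L^4}\le\epsilon^\alpha|\xi|^\alpha[f]_\alpha$.
\end{proof}

\begin{proof}[Proof of the theorem]
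We have $W=\rho_\epsilon*V$ with $\rho=\varphi*\varphi$. H\"older's inequality on $Q$, together with Lemma \ref{mollifierlemma} at almost every time, gives
\begin{equation}\label{fluxbound}
\begin{aligned}
\int_Q\big|(V-W)\cdot(\bu\cdot\nabla)W\big|\,dx\,dt
&\le\norm{\bu}_{L^2(Q)}\norm{V-W}_{L^4(Q)}\norm{\nabla W}_{L^4(Q)}\\
&\le C\epsilon^{2\alpha-1}\norm{\bu}_{L^2(Q)}\norm{V}_{L^4((0,T);B^\alpha_{4,\infty})}^2.
\end{aligned}
\end{equation}
Let $\epsilon\to0$ along a sequence, so that a single null set of times serves for every $\epsilon$ in Proposition \ref{balance}. Enlarge this null set so that $V(t)\in L^2(\T^3)$ outside it. For $t_1,t_2$ outside it, \eqref{flux} and \eqref{fluxbound} yield
\[
\norm{V^\epsilon(t_2)}_{L^2}^2-\norm{V^\epsilon(t_1)}_{L^2}^2=O(\epsilon^{2\alpha-1}).
\]
Since $2\alpha>1$ and $V^\epsilon(t_i)\to V(t_i)$ in $L^2(\T^3)$ for $i=1,2$, we obtain \eqref{conservation}.
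\end{proof}

\begin{remark}
Only increments with $|\xi|\le2\epsilon$ enter \eqref{fluxbound}. Suppose that, in place of the Besov hypothesis, $V\in L^4(Q)$ and $\norm{\delta_\xi V(t)}_{L^4}\le m(t)|\xi|^{1/2}\sigma(|\xi|)$, where $m\in L^4(0,T)$ and $\sigma(r)\to0$ as $r\to0$. Then the same proof applies with $\sup_{0<r\le2\epsilon}\sigma(r)^2$ in place of $\epsilon^{2\alpha-1}$. This gives conservation of energy under the log-H\"older condition of \cite[Proposition 3.3]{bmt}.
\end{remark}

\section{The local form of energy conservation}\label{localsection}

The theorem is restated in \cite[Proposition 3.1]{bmt} with the further conclusion that $D(\bu)=0$, which there means that energy is conserved locally. We now obtain these statements too, by inserting a cut-off function into the argument above. Subtracting a function of time from $p$, we may assume that $\int_{\T^3}p\,dx=0$.

\begin{proposition}[Local conservation of energy]
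Under the hypotheses of the theorem, $p\in L^2(Q)$ and
\begin{equation}\label{local}
\partial_t|V|^2+\nabla\cdot\big[(|V|^2+2p)\bu\big]=0
\end{equation}
in the sense of distributions on $Q$. Moreover, the limit \eqref{defect} exists in $L^1(Q)$ and is zero.
\end{proposition}

\begin{proof}
We first estimate the pressure. By \eqref{hydrostatic} and the normalisation, the Fourier coefficient $\widehat p(k)$ vanishes unless $k=(k_H,0)$ with $k_H\in\mathbb{Z}^2\setminus\{0\}$. For such $k$, equation \eqref{divfree} gives $k_H\cdot\widehat V(k)=0$. Taking the scalar product of $k_H$ with the $k$-th Fourier coefficient of \eqref{momentum} therefore removes the time derivative. For almost every $t$ we are left with
\[
2\pi i\,(k_H\otimes k_H):\widehat{V\otimes V}(k)+\Omega\,k_H\cdot\widehat V(k)^\perp+2\pi i\,|k_H|^2\,\widehat p(k)=0.
\]
Thus $|\widehat p(k)|\le|\widehat{V\otimes V}(k)|+|\Omega|\,|\widehat V(k)|$. By Parseval's identity $\norm{p}_{L^2}\le\norm{V}_{L^4}^2+|\Omega|\norm{V}_{L^2}$, and so $p\in L^2(Q)$.

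Next let $\psi\in C_c^\infty(Q)$. Multiply \eqref{mollified} by $\psi V^\epsilon$ and integrate by parts as in Proposition \ref{balance}. Omitting $dx\,dt$, we find
\begin{equation}\label{localmollified}
-\frac12\int_Q|V^\epsilon|^2\partial_t\psi-\int_Qp^\epsilon\bu^\epsilon\cdot\nabla\psi-\int_Q(\bu_jV)^\epsilon\cdot V^\epsilon\,\partial_j\psi=\int_Q\bu_jV\cdot(\psi\,\partial_jV^\epsilon)^\epsilon.
\end{equation}
As $\epsilon\to0$, we have $V^\epsilon\to V$ in $L^4(Q)$, $(\bu^\epsilon,p^\epsilon)\to(\bu,p)$ in $L^2(Q)$, and $(\bu_jV)^\epsilon\to\bu_jV$ in $L^{4/3}(Q)$. Hence the left-hand side tends to
\[
-\frac12\int_Q|V|^2\partial_t\psi-\int_Q(p+|V|^2)\,\bu\cdot\nabla\psi.
\]
On the right-hand side we move $\psi$ outside the mollification. Since $|\delta_\xi\psi|\le\epsilon\norm{\nabla\psi}_{L^\infty}$ for $|\xi|\le\epsilon$, Minkowski's inequality and Lemma \ref{mollifierlemma} give
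\[
\norm{(\psi\,\partial_jV^\epsilon)^\epsilon-\psi\,\partial_jW}_{L^4(Q)}\le\epsilon\norm{\nabla\psi}_{L^\infty}\norm{\partial_jV^\epsilon}_{L^4(Q)}=O(\epsilon^\alpha).
\]
As $\bu_jV\in L^{4/3}(Q)$, the right-hand side of \eqref{localmollified} differs by $O(\epsilon^\alpha)$ from
\[
\int_Q\psi\,V\cdot(\bu\cdot\nabla)W=\int_Q\psi\,(V-W)\cdot(\bu\cdot\nabla)W-\frac12\int_Q|W|^2\,\bu\cdot\nabla\psi,
\]
where we have used \eqref{divfree}. The first term on the right tends to zero by \eqref{fluxbound}. The second tends to $-\frac12\int_Q|V|^2\,\bu\cdot\nabla\psi$, because $W\to V$ in $L^4(Q)$. Equating the limits of the two sides of \eqref{localmollified} gives \eqref{local}.

Finally, as in \cite{bmt}, H\"older's inequality bounds the $L^1(Q)$ norm of the integral in \eqref{defect} by
\[
2\norm{\bu}_{L^2(Q)}\norm{V}^2_{L^4((0,T);B^\alpha_{4,\infty})}\int_{\R^3}|\nabla\varphi_\epsilon(\xi)|\,|\xi|^{2\alpha}\,d\xi=O(\epsilon^{2\alpha-1}).
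\]
Hence $D(\bu)=0$.
\end{proof}

\section{Conclusion}\label{conclusion}

We have proved the main theorem of \cite{bmt} under its original hypotheses. The proof compares with the two earlier methods as follows.
\begin{enumerate}
\item Unlike the proof in \cite{bmt}, it needs no local energy balance, no defect term or expansion of cubic increments, and no estimate on the pressure.
\item It uses the mollified energy, the skew-symmetry of advection, Lemma \ref{mollifierlemma} and H\"older's inequality. A proof by the method of \cite{cet} uses all of these as well. That proof also needs the identity \eqref{commutator} and an estimate for each of its two terms. This step has been removed, and nothing replaces it.
\end{enumerate}

The exponent $\frac12$ can be read off from \eqref{flux}: the flux contains one derivative, and only two of its three factors are assumed to have any smoothness. For the same reason, the estimate \eqref{fluxbound} gains nothing from additional smoothness of $w$. Criteria which use such smoothness to go below $\frac12$, such as \cite[Propositions 3.6 and 3.8]{bmt}, do use the third increment. We have not treated those criteria here, nor the ones in \cite{bmt} for solutions whose vertical velocity is only a distribution.

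\end{document}
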